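# Subadditivity for higher multiplier ideals and weighted Hodge ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the higher multiplier ideals of a hypersurface are subadditive in the Hodge level. For powers of one function, this extends the Demailly–Ein–Lazarsfeld theorem beyond the lowest piece of the Hodge filtration. It follows from a comultiplication property of the $V$-filtration which holds for every mixed Hodge module. As a consequence, modulo the equation of a reduced divisor, its $k$-th Hodge ideal lies in the $k$-th power of the adjoint ideal.

## A. Introduction

Let $X$ be a smooth complex variety of dimension $n$, and $D$ a reduced divisor on $X$. The Hodge and weight filtrations on $\mathcal O_X(*D)$ define the Hodge ideals $I_k(D)$ [MP19a] and the weighted Hodge ideals $I_k^{W_l}(D)$ [O22], [O23] by
$$F_k\mathcal O_X(*D)=I_k(D)\otimes \mathcal O_X((k+1)D),$$
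$$F_kW_{n+l}\mathcal O_X(*D)=I^{W_l}_k(D)\otimes \mathcal O_X((k+1)D).$$
The ideal $I_0(D)$ is a multiplier ideal, and $I_0^{W_1}(D)$ is the adjoint ideal $\operatorname{adj}(D)$ [O22, Theorem A].

For any nonzero function $f$, Saito's microlocal $V$-filtration gives a decreasing family of ideals $\widetilde V^a\subseteq\mathcal O_X$, indexed by rational numbers $a>0$ [S16]. These are the higher multiplier ideals studied in [SY]. For $a\le 1$ one has $\widetilde V^a=\mathcal J(f^{a-\epsilon})$ [BS05]. We write $\widetilde V^{>a}=\widetilde V^{a+\epsilon}$. Here and below, $\epsilon>0$ is small and rational.

A basic property of multiplier ideals is the subadditivity theorem $\mathcal J(f^{a+b})\subseteq \mathcal J(f^a)\cdot\mathcal J(f^b)$ [DEL00]. Mustață and Popa proved an analogue for Hodge ideals [MP18], [MP19b]. It bounds an ideal of level $k$ by a *sum* of products, taken over all the splittings $k=i+j$. That sum includes the trivial splittings, so it does not bound the ideals of level $k$ by ideals of lower level. Our main result is that, for higher multiplier ideals, the splitting can be prescribed.

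**Theorem A.** *Let $f$ be a nonzero regular function on $X$. Let $a=i+\alpha$ and $b=j+\beta$, where $i,j\ge0$ are integers and $\alpha,\beta$ are positive rational numbers with $\alpha+\beta\le1$. Then*
$$\widetilde V^{a+b}\subseteq \widetilde V^{a}\cdot\widetilde V^{b}.$$
*In particular, for every integer $k\geq 0$ and every rational $b>0$,*
$$\widetilde V^{k+b}\subseteq \widetilde V^{>k}\cdot\widetilde V^{b}.$$

There is no assumption on the singularities of $f$, and no integral closure is taken. The condition $\alpha+\beta\le 1$ cannot be dropped (Example 7.1).

For Hodge ideals, the role of $\widetilde V^{>k+1}$ is played by the weighted ideal $I_k^{W_1}(D)$.

**Corollary B.** *For a reduced divisor $D$ and all $k,l\ge0$,*
$$I_{k+l+1}(D)\subseteq I_k^{W_1}(D)\cdot I_l(D)+\mathcal O_X(-D),$$
$$I^{W_1}_{k+l+1}(D)\subseteq I_k^{W_1}(D)\cdot I^{W_1}_l(D)+\mathcal O_X(-D).$$
*In particular,*
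$$I_k(D)\subseteq \operatorname{adj}(D)^k\cdot I_0(D)+\mathcal O_X(-D).$$

This refines the inclusion $I_k(D)\subseteq\operatorname{adj}(D)$ for $k\ge1$ from [MP19a]. The term $\mathcal O_X(-D)$ is necessary in the first formula (Example 7.2). We do not know whether $I_{k+l+1}(D)\subseteq I_k(D)\cdot I_l(D)$ always holds. Our method falls short of that statement.

Theorem A is deduced from an identity of polynomials. Let $\mathcal M$ be the filtered $\mathscr D$-module underlying a mixed Hodge module on $U=\{f\neq0\}$, indexed so that $F_{-1}\mathcal M=0$. We denote by $F_kV^\alpha(\mathcal M)$ the sheaf of polynomials $P(s)$ of Hodge level at most $k$ such that $P(s)f^s$ lies in the piece $V^\alpha$ of the Kashiwara–Malgrange filtration. The precise definition is in Section 2.

**Theorem C.** *Let $\alpha,\beta\in\mathbb Q$. Every section $P$ of $F_kV^{\alpha+\beta}(\mathcal M)$ locally satisfies an identity*
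$$P(s_1+s_2)=\sum_\nu Q_\nu(s_1)R_\nu(s_2),$$
*where the sum is finite, $Q_\nu\in F_{i_\nu}V^\alpha(\mathcal O_U)$, $R_\nu\in F_{k-i_\nu}V^\beta(\mathcal M)$, and $0\le i_\nu\le k$.*

The proof restricts an external product to the diagonal, following [DEL00] and [MP18]. It also uses Beilinson's Jordan blocks [B87], whose Hodge filtration was computed by Davis and Yang [DY]. The new step is to place an independent Jordan block on each factor. The Hodge level of each factor is then recorded by its own variable, and a single splitting is selected by taking the coefficient of $s_1^is_2^j$.

For an isolated singularity, we obtain lower bounds for the Hodge numbers of the Milnor fiber in terms of the adjoint ideal alone.

**Corollary D.** *Suppose that $n\geq 2$ and that $D$ has an isolated singularity at $x$. Let $h_j$ be the number of its spectral numbers in $(j,j+1]$, where the spectrum is normalized to lie in $(0,n)$. For every $m\ge1$,*
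$$\dim \mathcal O_{X,x}/\operatorname{adj}(D)^m\le\sum_{j=0}^{m-1}\binom{n+m-1-j}{n}h_j .$$

We also obtain containments in ordinary powers of the ideals of singular loci (Corollary 8.1), and a statement on the conditions imposed by the singular points of a projective hypersurface (Corollary 10.1).

## B. Preliminaries

### 1. Mixed Hodge modules

All $\mathscr D$-modules are algebraic left modules. We say that a filtered $\mathscr D$-module is *of Hodge type* if it is a filtered direct summand of one underlying a mixed Hodge module. This allows us to use $f^{-\alpha}$ for rational $\alpha$.

We use the following results of Saito. The open embeddings below are complements of divisors, so their direct image functors are exact.

1. An admissible variation of mixed Hodge structure defines a mixed Hodge module [S90, Theorem 3.27].

2. The external product of mixed Hodge modules is a mixed Hodge module, with filtration $F_k=\sum_{i}F_i\boxtimes F_{k-i}$. It commutes with direct images under open embeddings [S90, §2.17 and Theorem 3.28].

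3. Let $i\colon Z\hookrightarrow Y$ be a smooth divisor with equation $h$, and let $V$ be the Kashiwara–Malgrange filtration along $Z$. If $\mathcal N$ underlies a mixed Hodge module $N$, then $\mathcal H^1i^!N$ has underlying module
$$K(\mathcal N)=\operatorname{coker}\big(h\colon \operatorname{gr}^0_V\mathcal N\to \operatorname{gr}^1_V\mathcal N\big).$$
Up to a shift independent of $N$, its Hodge filtration is the image of $F_\bullet\mathcal N\cap V^1\mathcal N$ [S90, Corollary 2.24]. We always give $K(\mathcal N)$ this unshifted filtration.

4. The functor $i^!$ satisfies base change with respect to direct images [S90, (4.4.3)].

Our $V$-filtrations are decreasing and satisfy $V^{\gamma-\epsilon}=V^\gamma$. If $Z$ is non-characteristic for $\mathcal N$, then $V$ is the $h$-adic filtration with $V^1\mathcal N=\mathcal N$ (see [S88, Lemme 3.5.6]). In that case $K(\mathcal N)=\mathcal N/h\mathcal N$, with the quotient filtration.

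### 2. The $V$-filtration and localization

Fix a nonzero function $f$ on $X$, and let $\jmath\colon U=\{f\ne0\}\hookrightarrow X$. Let $\mathcal M$ be of Hodge type on $U$. The direct image of $\jmath_*\mathcal M$ under the graph embedding of $f$ is
$$\bigoplus_{i\geq 0}\jmath_*\mathcal M\cdot\partial_t^if^s=(\jmath_*\mathcal M)[s]f^s,$$
where
$$t\cdot P(s)f^s=P(s+1)f^{s+1},\qquad \partial_t\cdot P(s)f^s=-sP(s-1)f^{s-1}.$$
Thus $t$ is invertible and $s=-\partial_tt$.

The $V$-filtration of this module is the unique exhaustive, discrete, left-continuous decreasing filtration with the following properties:

- each $V^\gamma$ is coherent over $\mathscr D_X[s]\langle t\rangle$;
- $tV^\gamma=V^{\gamma+1}$;
- $s+\gamma$ is nilpotent on $\operatorname{gr}_V^\gamma$.

It is preserved by all morphisms of $\mathscr D$-modules. We set
$$F_kV^\alpha(\mathcal M)=\Big\{P=\sum_iP_is^i\ :\ P_i\in \jmath_*F_{k-i}\mathcal M,\ \ Pf^s\in V^\alpha\Big\}.$$

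**Lemma 2.1.** *The Hodge filtration of $\jmath_*\mathcal M$ is given by*
$$F_k\,\jmath_*\mathcal M=\{P(0)\ :\ P\in F_kV^0(\mathcal M)\}.$$

*Proof.* Saito's formula for the Hodge filtration of a localization ([S88, §3.2] and [S90, Proposition 2.8]; see also [MP20]) reads
$$\bigoplus_{i\geq 0} F_{k-i}\,\jmath_*\mathcal M\cdot\partial_t^if^s=\sum_{i\ge0}\partial_t^i\big(F_{k-i}V^0(\mathcal M)f^s\big).$$
Evaluate both sides at $s=0$. This kills the image of $\partial_t$ and gives the result. ∎

**Remark 2.2.** By Lemma 2.1, the filtration on $\jmath_*\mathcal M$ depends only on the filtered $\mathscr D$-module $\mathcal M$. Moreover, any morphism of filtered $\mathscr D_U$-modules of Hodge type induces a filtered morphism on direct images. No compatibility with rational structures is required. In particular, the statements of Section 1 pass to filtered direct summands.

## C. Characterizations

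### 3. Definition

From now on $\mathcal M$ is of Hodge type on $U$, with $F_{-1}\mathcal M=0$. The elements of $F_kV^\alpha(\mathcal M)$ then have degree at most $k$ in $s$.

**Definition 3.1.** For $k\ge0$ and $\alpha\in\mathbb Q$, let
$$\mathcal I_{k,\alpha}(\mathcal M)=\{f^kP_k\ :\ P\in F_kV^\alpha(\mathcal M)\}\subseteq \jmath_*F_0\mathcal M,$$
where $P_k$ is the coefficient of $s^k$. We write $\mathcal I_{k,\alpha}$ when $\mathcal M=\mathcal O_U$ and $F_0\mathcal O_U=\mathcal O_U$.

Suppose that $\mathcal M=\mathcal O_U$ and $\alpha>0$. Then $V^\alpha$ is contained in $B_f=\bigoplus_i\mathcal O_X\partial_t^if^s$, because the quotient by $B_f$ is supported on $t=0$. Since
$$\partial_t^if^s=(-1)^is(s-1)\cdots(s-i+1)f^{s-i},$$
we obtain
$$\mathcal I_{k,\alpha}=\Big\{v_k\ :\ \sum_{i=0}^kv_i\partial_t^if^s\in V^\alpha,\ \ v_i\in\mathcal O_X\Big\}.$$
By the definition of the microlocal $V$-filtration [S16], this means that
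$$\widetilde V^{k+\alpha}=\mathcal I_{k,\alpha}\qquad\text{for }0<\alpha\le1. \tag{3.2}$$

We have $\mathcal O_Xf^s\subseteq V^{>0}$, so $\widetilde V^{>0}=\mathcal O_X$. Applying a vector field $\xi$ to an element of $V^\alpha$ shows that
$$\xi(f)\cdot\widetilde V^a\subseteq \widetilde V^{a+1}. \tag{3.3}$$

The first equality in the next lemma is due to Saito [S16]. The second is a consequence of [O23].

**Lemma 3.4.** *If $f$ defines a reduced divisor $D$, then*$$I_k(D)+(f)=\widetilde V^{k+1}+(f),\qquad I_k^{W_1}(D)+(f)=\widetilde V^{>k+1}+(f).$$*Moreover, $\widetilde V^{>1}=\operatorname{adj}(D)$.*

*Proof.* By [MP20], the ideal $I_k(D)$ consists of the sums $\sum_i i!\,f^{k-i}v_i$ such that
$$v=\sum_{i\le k}v_i\partial_t^if^s\in V^1.$$
By [O23, Theorem A], the ideal $I_k^{W_1}(D)$ is obtained by requiring in addition that $t\partial_tv\in V^{>1}$, or equivalently that $\partial_tv\in V^{>0}$.

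Modulo $f$, such a sum equals $k!\,v_k$. This gives the first equality. It also gives one inclusion in the second, since $\partial_tv$ has leading coefficient $v_k$.

Conversely, let $w=\sum_{i\le k+1}w_i\partial_t^if^s\in V^{>0}$, and put $v=\sum_{i\le k}w_{i+1}\partial_t^if^s$. Then $\partial_tv=w-w_0f^s\in V^{>0}$. As $\partial_t$ is injective on $\operatorname{gr}_V^\gamma$ for $\gamma<1$, we have $v\in V^1$. This proves the other inclusion.

Finally, $I_0^{W_1}(D)=\operatorname{adj}(D)$ contains $f$. So does $\widetilde V^{>1}$, because $f\partial_tf^s=-sf^s\in V^{>0}$. ∎

### 4. Jordan blocks

For $\alpha\in\mathbb Q$ and $N\ge1$, consider the flat bundle
$$\mathcal E_{\alpha,N}=\mathcal O_U[s]f^s/(s+\alpha)^N,$$
filtered by the degree in $s$. It is the pullback under $f$ of the tensor product of two objects on $\mathbb G_m$: a rank one connection with finite monodromy, and the unipotent variation with one Jordan block of size $N$.

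Up to filtered isomorphism, $\mathcal E_{\alpha,N}$ depends only on $\alpha$ modulo $\mathbb Z$. The sum $\bigoplus_{c=0}^{m-1}\mathcal E_{c/m,N}$ underlies an admissible variation of mixed Hodge structure. Therefore $\mathcal E_{\alpha,N}$ is of Hodge type.

We set
$$\mathcal M_{\alpha,N}=\mathcal E_{\alpha,N}\otimes_{\mathcal O_U}\mathcal M=\mathcal M[s]f^s/(s+\alpha)^N,$$
with the tensor product filtration. This module is also of Hodge type, by Proposition 5.2, whose proof is independent of this section.

The following description of its localization is due to Davis and Yang [DY]. For $N=1$ and $\mathcal M=\mathcal O_U$ it goes back to [MP20]. We give a proof in the form that we need.

**Lemma 4.1.** *The sheaf $F_k\,\jmath_*\mathcal M_{\alpha,N}$ is the image of $F_kV^\alpha(\mathcal M)$ under reduction modulo $(s+\alpha)^N$.*

*Proof.* We apply Lemma 2.1 to $\mathcal M_{\alpha,N}$, and denote the variable of the graph embedding by $r$. Put $\sigma=s+\alpha$ and $u=r+s$. Then
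$$(\jmath_*\mathcal M_{\alpha,N})[r]f^r=(\jmath_*\mathcal M)[u]f^u\otimes_{\mathbb C}\mathbb C[\sigma]/(\sigma^N).$$
The operator $t$ acts on the first factor only, while $r=u+\alpha-\sigma$.

We claim that the $V$-filtration of the left-hand side is
$$V^{\gamma+\alpha}\big((\jmath_*\mathcal M)[u]f^u\big)\otimes\mathbb C[\sigma]/(\sigma^N),\qquad\gamma\in\mathbb Q .$$
These submodules are coherent over $\mathscr D_X[r]\langle t\rangle$, as one sees by filtering by powers of $\sigma$. The condition on $t$ is clear. The operator $r+\gamma=(u+\gamma+\alpha)-\sigma$ is nilpotent on the $\gamma$-th graded piece. This proves the claim.

The change of variables from $(r,\sigma)$ to $(u,\sigma)$ preserves the filtration by total degree. Hence
$$F_kV^0(\mathcal M_{\alpha,N})=\bigoplus_{i=0}^{N-1}F_{k-i}V^\alpha(\mathcal M)\,\sigma^i .$$
Setting $r=0$ amounts to setting $u=s$. So $F_k\,\jmath_*\mathcal M_{\alpha,N}$ is the image of
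$$\sum_{i=0}^{N-1}(s+\alpha)^iF_{k-i}V^\alpha(\mathcal M).$$
This sum equals $F_kV^\alpha(\mathcal M)$, because $s$ preserves $V^\alpha$. ∎

## D. Subadditivity

### 5. Restriction to the diagonal

We first adapt the restriction argument of [MP18] to modules with coefficients.

**Lemma 5.1.** *Let $Y$ be a smooth variety, $\jmath\colon Y^\circ\hookrightarrow Y$ the complement of a divisor, and $Z=\{h=0\}$ a smooth divisor. Denote by $\jmath'$ the inclusion $Z\cap Y^\circ\hookrightarrow Z$. Let $\mathcal N$ be of Hodge type on $Y^\circ$, and suppose that $Z\cap Y^\circ$ is non-characteristic for $\mathcal N$.*

*Then $\mathcal N/h\mathcal N$, with the quotient filtration, is of Hodge type. Every local section of $F_k\,\jmath'_*(\mathcal N/h\mathcal N)$ is locally the restriction of a section of $F_k\,\jmath_*\mathcal N$.*

*Proof.* As recalled in Section 1, we have $\mathcal N/h\mathcal N=K(\mathcal N)$ as filtered modules. This gives the first assertion.

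By base change, the map
$$K(\jmath_*\mathcal N)\longrightarrow \jmath'_*K(\mathcal N)$$
given by restriction to $Y^\circ$ is a filtered isomorphism. The sheaf $F_kK(\jmath_*\mathcal N)$ is the image of $F_k\,\jmath_*\mathcal N\cap V^1\jmath_*\mathcal N$. On $Y^\circ$, the map from $V^1\mathcal N=\mathcal N$ to $K(\mathcal N)$ is reduction modulo $h$. The second assertion follows. ∎

**Proposition 5.2.** *Let $\mathcal E$ and $\mathcal N$ be of Hodge type on $U$, with $\mathcal E$ coherent over $\mathcal O_U$. Then $\mathcal E\otimes\mathcal N$, with the tensor product filtration, is of Hodge type, and*
$$F_k\,\jmath_*(\mathcal E\otimes\mathcal N)\subseteq\sum_{i}F_i\,\jmath_*\mathcal E\cdot F_{k-i}\,\jmath_*\mathcal N .$$
*Here a product denotes the image of the tensor product in $\jmath_*(\mathcal E\otimes\mathcal N)$.*

*Proof.* The diagonal $\Delta$ is non-characteristic for $\mathcal E\boxtimes\mathcal N$. Thus $\mathcal E\otimes\mathcal N=\mathcal H^n\Delta^!(\mathcal E\boxtimes\mathcal N)$ carries a filtration of Hodge type. It is enough to identify this filtration locally, up to the usual shift, and to prove the inclusion locally.

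Choose étale coordinates near a point $p\in X$, and denote their pullbacks to the two factors of $X\times X$ by $x_i$ and $y_i$. In a neighborhood of $(p,p)$, the equations $x_1=y_1,\dots,x_r=y_r$ define smooth subvarieties
$$X\times X=Z_0\supset Z_1\supset\cdots\supset Z_n=\Delta .$$

Let $\mathcal N_r$ be the restriction of $\mathcal E\boxtimes\mathcal N$ to $Z_r\cap(U\times U)$, with the quotient filtration. It is the tensor product of a flat bundle with the pullback of $\mathcal N$ under the second projection, and this projection is smooth. The characteristic variety of $\mathcal N_r$ is therefore contained in the span of $dy_1,\dots,dy_n$. In particular, $Z_{r+1}$ is non-characteristic for $\mathcal N_r$.

We apply Lemma 5.1 successively for $r=0,\dots,n-1$. This identifies the filtration on $\mathcal N_n=\mathcal E\otimes\mathcal N$ with the tensor product filtration. It also shows that every local section of $F_k\,\jmath_*(\mathcal E\otimes\mathcal N)$ is the restriction to $\Delta$ of a section of
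$$F_k(\jmath\times \jmath)_*(\mathcal E\boxtimes\mathcal N)=\sum_iF_i\,\jmath_*\mathcal E\boxtimes F_{k-i}\,\jmath_*\mathcal N .$$
This is the required inclusion. ∎

### 6. Proofs of the main results

*Proof of Theorem C.* Fix $N>k$. We use the variable $s_1$ for $\mathcal E_{\alpha,N}$ and the variable $s_2$ for $\mathcal M_{\beta,N}$, so that
$$\mathcal E_{\alpha,N}\otimes\mathcal M_{\beta,N}=\mathcal M[s_1,s_2]f^{s_1+s_2}\big/\big((s_1+\alpha)^N,(s_2+\beta)^N\big).$$
The element $(s_1+s_2+\alpha+\beta)^{2N}$ acts by zero on this module. Hence the substitution $s\mapsto s_1+s_2$ defines a map
$$\mathcal M_{\alpha+\beta,2N}\longrightarrow\mathcal E_{\alpha,N}\otimes\mathcal M_{\beta,N}.$$
This map is $\mathscr D_U$-linear and filtered. By Remark 2.2, its direct image under $\jmath$ is filtered as well.

Let $P$ be a section of $F_kV^{\alpha+\beta}(\mathcal M)$. By Lemma 4.1, its class lies in $F_k\,\jmath_*\mathcal M_{\alpha+\beta,2N}$. The class of $P(s_1+s_2)$ therefore lies in
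$$F_k\,\jmath_*(\mathcal E_{\alpha,N}\otimes\mathcal M_{\beta,N})\subseteq\sum_iF_i\,\jmath_*\mathcal E_{\alpha,N}\cdot F_{k-i}\,\jmath_*\mathcal M_{\beta,N},$$
where the inclusion is Proposition 5.2. Applying Lemma 4.1 to both factors, we find locally
$$P(s_1+s_2)\equiv\sum_\nu Q_\nu(s_1)R_\nu(s_2)\pmod{(s_1+\alpha)^N,\ (s_2+\beta)^N},$$
with $Q_\nu\in F_{i_\nu}V^\alpha(\mathcal O_U)$ and $R_\nu\in F_{k-i_\nu}V^\beta(\mathcal M)$.

Both filtrations vanish in negative degrees, so we may assume that $0\le i_\nu\le k$. The two sides of the congruence then have degree at most $k<N$ in each variable. Hence they are equal. ∎

**Corollary 6.1.** *For all integers $i,j\ge0$ and all $\alpha,\beta\in\mathbb Q$,*
$$\mathcal I_{i+j,\alpha+\beta}(\mathcal M)\subseteq\mathcal I_{i,\alpha}\cdot\mathcal I_{j,\beta}(\mathcal M).$$

*Proof.* Let $k=i+j$, and compare the coefficients of $s_1^is_2^j$ in Theorem C. On the left, this coefficient is $\binom ki P_k$.

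On the right, we have $\deg Q_\nu\le i_\nu$ and $\deg R_\nu\le k-i_\nu$. A term can contribute only if $i_\nu\ge i$ and $k-i_\nu\ge j$, that is, only if $i_\nu=i$. Thus
$$\binom ki f^kP_k=\sum_{\nu:\ i_\nu=i}\big(f^iQ_{\nu,i}\big)\big(f^jR_{\nu,j}\big).$$
The right-hand side belongs to $\mathcal I_{i,\alpha}\cdot\mathcal I_{j,\beta}(\mathcal M)$. ∎

*Proof of Theorem A.* The first assertion follows from Corollary 6.1 for $\mathcal M=\mathcal O_U$, together with (3.2).

For the second, write $b=j+\beta$ with $0<\beta\le1$. Since $V^{\beta-\epsilon}=V^\beta$, we get
$$\widetilde V^{k+b}=\mathcal I_{k+j,\beta}\subseteq\mathcal I_{k,\epsilon}\cdot\mathcal I_{j,\beta-\epsilon}=\widetilde V^{>k}\cdot\widetilde V^b .\qquad ∎$$

Taking $b=l+\epsilon$, we obtain for all integers $k,l\ge0$
$$\widetilde V^{>k+l}\subseteq\widetilde V^{>k}\cdot\widetilde V^{>l}. \tag{6.2}$$

*Proof of Corollary B.* The statement is local, so we may assume that $D$ is defined by $f$. Theorem A and (6.2) give
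$$\widetilde V^{k+l+2}\subseteq\widetilde V^{>k+1}\cdot\widetilde V^{l+1},\qquad \widetilde V^{>k+l+2}\subseteq\widetilde V^{>k+1}\cdot\widetilde V^{>l+1}.$$
The first two formulas follow from Lemma 3.4. The last follows by induction from the case $k=0$ of the first, since $I_0^{W_1}(D)=\operatorname{adj}(D)$. ∎

## E. Local study

### 7. Examples

**Example 7.1.** Let $f=x^2+y^3$, and let $\mathfrak m$ be the ideal of the origin. The log canonical threshold is $5/6$. We have $\widetilde V^{5/6}=\mathcal O_X$ and $\widetilde V^{11/12}=\mathfrak m$. By (3.3), the ideal $\widetilde V^{11/6}$ contains $x$. Hence
$$\widetilde V^{11/6}\not\subseteq\widetilde V^{11/12}\cdot\widetilde V^{11/12},$$
and Theorem A fails without the condition $\alpha+\beta\le1$.

**Example 7.2.** Let $f=xy$. Then $\operatorname{adj}(D)=\mathfrak m$ is the Jacobian ideal. By (3.3) and (6.2), we have $\widetilde V^{>k}=\mathfrak m^k$ for all $k$. So equality holds in (6.2).

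On the other hand, $W_3\mathcal O_X(*D)=\mathcal O_X[1/x]+\mathcal O_X[1/y]$. Its piece $F_1$ is generated by $x^{-2}$ and $y^{-2}$, so $I_1^{W_1}(D)=(x^2,y^2)$. As $\partial_x\partial_y(1/xy)=1/(xy)^2$, we have $xy\in I_2(D)$. Therefore
$$I_2(D)\not\subseteq I_1^{W_1}(D)\cdot I_0(D),$$
and the term $\mathcal O_X(-D)$ in Corollary B is needed.

### 8. Ordinary powers

The minimal exponent $\widetilde\alpha_x(f)$ is the largest $a$ such that $\widetilde V^a$ is trivial at $x$ [S16]. Estimates for the multiplicities of Hodge ideals along a subvariety, such as those in [MP19a], place these ideals in symbolic powers. Subadditivity gives ordinary powers.

**Corollary 8.1.** *Let $D$ be a reduced divisor defined by $f$, and let $Z\subseteq D$ be a reduced closed subscheme with ideal $\mathcal I_Z$. Let $k\geq 1$ be an integer such that $\widetilde\alpha_x(f)\le k$ at a general point of each component of $Z$. Then for every $m\ge1$,*
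$$\widetilde V^{>mk}\subseteq\mathcal I_Z^m\qquad\text{and}\qquad I_{mk-1}^{W_1}(D)\subseteq\mathcal I_Z^m+\mathcal O_X(-D).$$

*Proof.* The zero set of $\widetilde V^{>k}$ contains a dense subset of $Z$, so $\widetilde V^{>k}\subseteq\mathcal I_Z$. Now apply (6.2) and Lemma 3.4. ∎

### 9. Isolated singularities

*Proof of Corollary D.* Let $R=\mathcal O_{X,x}$. Let $f_1,\dots,f_n$ be the partial derivatives of a local equation of $D$, and let $J=(f_1,\dots,f_n)$.

The filtration induced by $\widetilde V$ on $R/J$ has the spectral numbers as its jumps, counted with multiplicity (see [JKSY22]). We may therefore choose elements $e_1,\dots,e_\mu\in R$ whose classes form a basis of $R/J$, with $e_\nu\in\widetilde V^{\alpha_\nu}$, where $\alpha_1,\dots,\alpha_\mu$ are the spectral numbers.

By (3.3), we have $J^m\subseteq\widetilde V^{>m}$. Thus $R/\widetilde V^{>m}$ is spanned by the products
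$$f_1^{c_1}\cdots f_n^{c_n}e_\nu,\qquad c\in\mathbb Z_{\geq 0}^n.$$
Again by (3.3), such a product lies in $\widetilde V^{>m}$ as soon as $\alpha_\nu+|c|>m$.

If $\alpha_\nu\in(j,j+1]$, the remaining exponents satisfy $|c|\le m-1-j$. For $j<m$ there are $\binom{n+m-1-j}{n}$ of them, and for $j\ge m$ there are none. Hence
$$\dim R/\widetilde V^{>m}\le\sum_{j=0}^{m-1}\binom{n+m-1-j}{n}h_j .$$
Finally, $\widetilde V^{>m}\subseteq\operatorname{adj}(D)^m$ by (6.2) and Lemma 3.4. ∎

**Remark 9.1.** The bound is attained. For an ordinary $d$-fold point of a plane curve, we have $\operatorname{adj}(D)=\mathfrak m^{d-1}$, $h_0=\binom d2$ and $h_1=\binom{d-1}2$. Both sides of Corollary D are then equal to $\binom{m(d-1)+1}{2}$, for every $m$.

## F. Vanishing theorems

### 10. An application to projective hypersurfaces

Combining Corollary B with the vanishing theorem for Hodge ideals gives a counterpart, for powers of the adjoint ideal, of the results of [O22] on independent conditions.

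**Corollary 10.1.** *Let $D\subseteq\mathbb P^n$ be a reduced hypersurface of degree $d$ with at most isolated singularities. For $k\geq 0$, let $Y_k\subseteq D$ be the subscheme defined by $\operatorname{adj}(D)^k\cdot I_0(D)\cdot\mathcal O_D$. Then the restriction map*
$$H^0(\mathbb P^n,\mathcal O_{\mathbb P^n}(\ell))\longrightarrow H^0(Y_k,\mathcal O_{Y_k}(\ell))$$
*is surjective for $\ell\ge(k+1)d-n-1$.*

*Proof.* Let $Z_k$ be the finite scheme defined by $I_k(D)$. By [MP19a, Theorem 25.3], we have
$$H^1\big(\mathbb P^n,I_k(D)\otimes\mathcal O_{\mathbb P^n}(\ell)\big)=0$$
in the stated range. Thus $Z_k$ imposes independent conditions on forms of degree $\ell$. By Corollary B, $Y_k$ is a closed subscheme of $Z_k$, so the same holds for $Y_k$. ∎
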